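# On the Hardness of Approximating Heegaard Genus and Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well two basic invariants of a closed 3-manifold, its Heegaard genus and the rank of its fundamental group, can be estimated from a triangulation. Following an idea of Huszár and Spreer, we construct 3-manifolds that inherit a graph parameter through sufficiently complicated attaching maps. From a directed graph we build, in polynomial time, a closed hyperbolic 3-manifold whose rank and Heegaard genus are both within a factor of four of a known multiple of the feedback vertex number of the graph.

Together with the recently established inapproximability of that number, this shows that Heegaard genus and rank are **NP**-hard to approximate within any constant factor, even for closed hyperbolic 3-manifolds. We obtain the same conclusion for the Morse–Novikov number, and for the least number of critical simplices of a Morse matching on a triangulated closed 3-manifold.

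## 1 Introduction

Every closed orientable 3-manifold $M$ splits into two handlebodies, and the smallest possible genus of these is the *Heegaard genus* $\mathfrak g(M)$. Its algebraic counterpart is $\operatorname{rank}\pi_1M$, the least number of generators of the fundamental group. One always has $\operatorname{rank}\pi_1M\le\mathfrak g(M)$, and the inequality can be strict for hyperbolic manifolds [18]. For closed hyperbolic 3-manifolds both numbers are computable, by work of Li [17] and of Kapovich and Weidmann [15].

Much less is known about efficient computation. Bachman, Derby-Talbot and Sedgwick [3] proved that computing the Heegaard genus *exactly* is **NP**-hard. Their manifolds contain incompressible tori, so they are not hyperbolic, and their theorem leaves open whether the genus can be approximated within a constant factor. We know of no inapproximability result for the Heegaard genus in the literature. For the rank of closed 3-manifold groups we know of no hardness result there at all.

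**The main result.** We rule out constant-factor approximation of both invariants at once.

**Theorem 1.** *Fix $C\ge1$. Given a triangulation of a closed, orientable, hyperbolic 3-manifold $M$ and a positive integer $m$, it is **NP**-hard to distinguish between*
$$\mathfrak g(M)\le m\qquad\text{and}\qquad \operatorname{rank}\pi_1M>Cm .$$
*In particular, unless $\mathbf P=\mathbf{NP}$, neither the Heegaard genus nor the rank can be approximated within a constant factor in polynomial time.*

**An algorithmic construction.** Huszár and Spreer [12] assemble a 3-manifold from blocks in the pattern of a bounded-degree graph. Their gluings are complicated enough for the manifold to inherit the treewidth of the graph, yet they need only polynomially many tetrahedra. Approximating the treewidth of 3-manifolds is therefore at least as hard as approximating that of such graphs. We apply this principle to a different parameter, the size $\operatorname{fvs}(D)$ of a smallest set of nodes meeting every directed cycle of a digraph $D$.

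**Theorem 2** (Rank and genus inheritance). *Let $D$ be a loopless digraph on $n$ nodes that has a directed cycle. In polynomial time one can compute a positive integer $N$ and a simplicial triangulation $\mathscr T_D$ of a closed, orientable 3-manifold $M_D$ such that*

1. *$\mathscr T_D$ has $O(n^{16})$ tetrahedra,*
2. *$M_D$ is hyperbolic, and*
3. $N\cdot\operatorname{fvs}(D)\;\le\;\operatorname{rank}\pi_1M_D\;\le\;\mathfrak g(M_D)\;\le\;2N\cdot(\operatorname{fvs}(D)+1).$

Theorem 1 follows from Theorem 2 and the constant-factor inapproximability of $\operatorname{fvs}$, which we quote from the 2026 preprint [20]. That inapproximability was previously known under the Unique Games Conjecture [11, 24]. The proof of Theorem 2 uses none of these results.

**Applications.** The construction also excludes constant-factor approximation of the Morse–Novikov number of a cohomology class (Corollary 12) and of optimal Morse matchings on closed 3-manifolds (Corollary 13). Joswig and Pfetsch [13] proved that optimal Morse matching is **NP**-hard and asked about its approximability; see [7] for the problem on 3-manifolds. Bauer and Rathod [4, 5] obtained much larger inapproximability ratios than ours, but on complexes that are not manifolds. One of their reductions also starts from acyclic subgraphs of a digraph.

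**Outline of the proof of Theorem 2.** We attach a cancelling pair of a 1-handle and a 2-handle to a thickened surface for every node of $D$. For every arc $u\to v$, the 2-handle of $v$ runs over the 1-handle of $u$ in a complicated way. The pairs belonging to any acyclic set of nodes can still be cancelled together, which gives the upper bound. Conversely, the handles define a group, and we show that its rank is at least $\operatorname{fvs}(D)$.

The genus of the initial surface is far larger than $\operatorname{fvs}(D)$. We therefore arrange many mirrored copies of this cobordism in a cycle, so that the surface is paid for only once. Grushko's theorem adds up the lower bounds.

The tools differ from those of [12]. Long attaching curves take the place of high-distance torus gluings. In place of thin position we use the method of Arzhantseva and Ol'shanskii [1] (see also [14]), which is what allows us to control the rank. Amortizing over cyclic covers is in the spirit of Lackenby's Heegaard gradient [16].

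**Organization of the paper.** Section 2 fixes terminology and states the results we import. Section 3 treats the group associated with a digraph, and Section 4 builds the manifold. Theorem 1 is deduced in Section 5 and the two corollaries in Section 6. Section 7 lists open problems. Hyperbolicity and the triangulation are handled in Appendices A and B.

## 2 Preliminaries

### 2.1 Graphs

Digraphs $D=(V,A)$ are finite and have no loops or parallel arcs; opposite arcs are allowed. We speak of *nodes* and *arcs* of $D$, and of *vertices* and *edges* of all other graphs and complexes. A set of nodes is *acyclic* if it spans no directed cycle. Its complement is then a *feedback set*, and $\operatorname{fvs}(D)$ is the least size of a feedback set.

**Theorem 3** ([20, main theorem]). *Fix $a\ge1$. Given a digraph $D$ and a positive integer $k$, it is **NP**-hard to distinguish $\operatorname{fvs}(D)\le k$ from $\operatorname{fvs}(D)>ak$.*

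Call a nonempty digraph *trimmed* if every node has an in-neighbor and an out-neighbor. A digraph with a directed cycle becomes trimmed after repeatedly deleting sources and sinks, and this does not change $\operatorname{fvs}$. A trimmed digraph has at least two nodes, and $\operatorname{fvs}\ge1$.

### 2.2 Groups

Grushko's theorem says that $\operatorname{rank}(G*H)=\operatorname{rank}G+\operatorname{rank}H$ for finitely generated groups [19].

Given cyclically reduced relators, let $R$ consist of all cyclic permutations of them and of their inverses. A *piece* is a common initial subword of two distinct elements of $R$. The presentation satisfies $C'(\lambda)$ if every piece that begins an element $r\in R$ is shorter than $\lambda|r|$.

**Theorem 4** (Greendlinger [19, Theorem V.4.4]). *Suppose that $C'(\lambda)$ holds with $\lambda\le1/6$. Then every nonempty, freely reduced word representing the identity contains a subword of some $r\in R$ of length greater than $(1-3\lambda)|r|$.*

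### 2.3 Manifolds

We use standard handle theory [21, Chapter 6]. A 1-handle and a 2-handle attached directly after it *cancel* if the attaching circle of the latter crosses the belt circle of the former exactly once. If a closed orientable 3-manifold $M$ has a handle decomposition with one 0-handle and $g$ one-handles, then $\mathfrak g(M)\le g$. We also need the following consequence of geometrization.

**Theorem 5** (Thurston, Perelman; see [2, Section 1.7]). *A closed, orientable, aspherical 3-manifold whose fundamental group contains no $\mathbb Z^2$ is hyperbolic.*

## 3 Complicated Presentations

Let $D$ be a trimmed digraph on $V=\{1,\dots,n\}$, and put $L=1000n^3$ and $E=nL$. For $v\in V$ let $u(v,1)=v$, and let $u(v,2),\dots,u(v,L)$ run periodically through the in-neighbors of $v$. Define
$$r_v=\prod_{j=1}^{L}x_{u(v,j)}\,z^{\,E+(v-1)L+j},\qquad G_D=\langle x_1,\dots,x_n,z\mid r_1,\dots,r_n\rangle .$$
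We regard the relators as cyclic words. A *marker* is a subword of the form $x_uz^ex_{u'}$, and $z^e$ is its *middle*. Each relator has $L$ markers. The following properties are immediate.

- **(R1)** The letter $x_v$ occurs exactly once in $r_v$. For $u\ne v$, the letter $x_u$ occurs in $r_v$ if and only if $u\to v$ is an arc, and then it occurs at least $L/n=1000n^2$ times.
- **(R2)** The $nL$ markers have pairwise distinct exponents, all in $(E,2E]$.
- **(R3)** $LE<|r_v|\le3LE$. The total length $\ell=\sum_v|r_v|$ is therefore $O(n^8)$.

The relators are positive words. By (R2), a piece contains at most one letter other than $z^{\pm1}$, so its length is at most $4E+1$. Thus the presentation satisfies $C'(5/L)$.

**Proposition 6.** $\operatorname{fvs}(D)\le\operatorname{rank}G_D\le\operatorname{fvs}(D)+1$.

*Proof.* If $F$ is a feedback set, then $z$ and the $x_v$ with $v\in F$ generate $G_D$. Indeed, by (R1) we can solve for the other generators in a topological order of $V\setminus F$. The lower bound takes four stages.

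**1. Admissible graphs.** For $U\subseteq V$, let $\mu(U)$ be the largest size of an acyclic set of nodes of $U$ all of whose in-neighbors lie in $U$. The function $\mu$ is monotone, and $\mu(V)=n-\operatorname{fvs}(D)$. Moreover,
$$\mu(U\cup\{v\})\ge\mu(U)+1\quad\text{if $v\notin U$ and all in-neighbors of $v$ lie in $U$.}\tag{1}$$
This holds because $v$ sends no arc to a set realizing $\mu(U)$, and so can be added to that set.

We consider finite connected graphs $\Gamma$ with a base vertex $o$, whose edges are directed and labeled by the letters $x_1,\dots,x_n,z$. A path in $\Gamma$ reads a word. Let $U(\Gamma)$ be the set of nodes $v$ for which $\Gamma$ has a loop edge labeled $x_v$ at $o$, and let $b_1(\Gamma)$ be the first Betti number. Call $\Gamma$ *admissible* if

- it has a loop edge labeled $z$ at $o$,
- every element of $G_D$ is represented by a closed path at $o$, and
- $b_1(\Gamma)-\mu(U(\Gamma))\le\operatorname{rank}G_D+1$.

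Admissible graphs exist: wedge a $z$-loop with circles that read a smallest generating set. Choose one that minimizes
$$\#\{\text{edges of }\Gamma\}-2\,|U(\Gamma)|,$$
and write $U=U(\Gamma)$. It suffices to prove that $U=V$. For then $b_1(\Gamma)\ge n+1$, and admissibility gives $\operatorname{fvs}(D)\le\operatorname{rank}G_D$.

**2. Consequences of minimality.** The graph $\Gamma$ has the following properties.

(a) *It has no vertex of degree one, and it is folded*, meaning that distinct edges with the same label share neither their initial nor their terminal vertex. Otherwise we prune an edge or perform a Stallings fold [23]. This lowers the number of edges without raising $b_1$, shrinking $U$, or losing any represented element.

(b) *The loop at $o$ is the only cycle of $z$-edges.* By (a), the $z$-edges form disjoint directed paths and cycles. Given another such cycle, identify all its vertices with $o$ and all its edges with the $z$-loop. This removes equally many vertices and edges, so $b_1$ is unchanged. The quotient map preserves labels, so the result is admissible and contradicts minimality.

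(c) *If all in-neighbors of $v$ lie in $U$, then $v\in U$.* Otherwise add a loop labeled $x_v$ at $o$. The new graph is admissible by (1), and the minimized quantity drops by one.

(d) $b_1(\Gamma)\le2n+2$, because $\operatorname{rank}G_D\le n+1$ and $\mu(U)\le n$.

**3. A path that reads most of a relator.** Suppose that some node $v$ is not in $U$. Take a shortest closed path at $o$ representing $x_v$, and let $W$ be the word it reads. By (a), $W$ is freely reduced, and $W\ne x_v$ since $v\notin U$. The free reduction of $Wx_v^{-1}$ is thus nonempty, and differs from $W$ by adding or deleting a last letter.

Apply Theorem 4 to this word, noting that $3\cdot(5/L)\cdot3LE=45E$. We obtain a subpath $p$ of our closed path, or of its reverse, that reads a word $w$ with the following property. For some $t\in V$ and some word $w'$,
$$ww'\text{ is a cyclic permutation of }r_t,\qquad 1\le|w'|\le46E .$$
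(If $w'$ comes out empty, shorten $w$ by a letter.) The word $w'$ contains at most 46 letters other than $z$. Hence all but at most 47 markers of $r_t$ lie in $w$.

Call a marker of $w$ *remote* if the part of $p$ that reads its middle avoids $o$. We claim that
$$w\text{ has at least }500n^2-47\text{ remote markers.}\tag{2}$$

First suppose that all in-neighbors of $t$ lie in $U$. By (c), every letter of $r_t$ labels a loop at $o$. If $p$ met $o$, it would consist of such loops, by (a). We could then replace it by the shorter path reading $(w')^{-1}$, contrary to the choice of the closed path. So $p$ avoids $o$, and all markers of $w$ are remote.

Now suppose that $t$ has an in-neighbor $u\notin U$. At least $1000n^2-94$ occurrences of $x_u$ have both of their markers in $w$. A middle that meets $o$ stays on the $z$-loop. As there is no $x_u$-loop at $o$, one of the two markers at each such occurrence is remote. Each marker is counted at most twice, and (2) follows.

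**4. Shortening the graph.** A *breakpoint* is a vertex of degree at least three or an end of $p$. The vertex $o$ is one, since $\Gamma$ is more than the $z$-loop. By (a) and (d), there are at most $2(b_1(\Gamma)-1)+2\le4n+4\le6n$ breakpoints. They divide $\Gamma$ into at most $6n+5\le9n$ *segments*, and $p$ is a concatenation of whole segments.

By (b), the middle of a remote marker is read along part of a maximal path of $z$-edges. Each end of the middle is also incident to an edge not labeled $z$. It is therefore either a breakpoint or an end of that maximal path. Consequently, the remote middles that contain a breakpoint have their ends in one set of at most $18n$ vertices. The two ends determine the length of the middle, and hence the marker, by (R2). So there are fewer than $162n^2$ such markers.

By (2), at least $338n^2-47\ge450n$ remote markers remain, and each is read inside a single segment. Some segment $s$ thus carries at least 50 of them. The word $w$ is positive and repeats no marker, so $p$ traverses $s$ exactly once. In particular, $s$ has more than $50E$ edges.

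Add to $\Gamma$ a new path $q$ that reads $w'$ and runs from the end of $p$ to its start. Then delete the interior of $s$. The closed path $pq$ reads a relator and traverses $s$ once. Any passage through $s$ can therefore be rerouted along the rest of $pq$ without changing the element of $G_D$ represented. The new graph is connected, has the same first Betti number, and retains all loop edges at $o$. It is thus admissible. It has fewer edges, since $|w'|\le46E$. This contradiction shows that $U=V$. ∎

## 4 An Algorithmic Construction

In this section we prove Theorem 2. We may assume that $D$ is trimmed. We keep the notation of Section 3 and write $k=\operatorname{fvs}(D)$.

**Ordering the occurrences.** Let $P$ be the set of all $\ell$ positions in the cyclic words $r_1,\dots,r_n$. Let $\sigma\colon P\to P$ send each position to the next one in its word. To draw the relators on a surface, we also need a cyclic order on the occurrences of each letter.

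**Lemma 7.** *In polynomial time one can find a permutation $\tau$ of $P$ whose orbits are the sets of occurrences of the $n+1$ letters, such that $\sigma\tau(p)\ne\tau\sigma(p)$ for all $p\in P$.*

*Proof.* We build the cyclic orders by insertion. Write $p\to q$, and call this a *step*, if $q$ directly follows $p$. Call the steps $p\to q$ and $\sigma p\to\sigma q$ *parallel*. We must avoid parallel steps.

Start with seven occurrences of each letter, ordered arbitrarily, such that no two chosen positions are adjacent in a relator. This is possible because every node has an out-neighbor, no two $x$-letters are adjacent, and the occurrences of $z$ can be taken from the centers of different powers. At this point there are no parallel steps.

Inserting a position $p$ replaces a step $a\to b$ in the cycle of its letter by $a\to p$ and $p\to b$. If $a\to p$ is parallel to an old step, then that step ends at $\sigma^{\pm1}p$. This excludes at most two choices of $a$. Likewise, at most two choices of $b$ are excluded. The two new steps can be parallel to each other only if $a=\sigma^{\pm1}p$. So at most six steps are excluded, while at least seven are available. ∎

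**The building block.** Take a unit square $Q_p$ for each $p\in P$. By translations, glue the right side of $Q_p$ to the left side of $Q_{\sigma p}$, and the top of $Q_p$ to the bottom of $Q_{\tau p}$. The result is a closed oriented surface $\Sigma$.

The vertical midlines of the squares form disjoint simple closed curves $\alpha_y$, one for each letter $y$. The horizontal midlines form disjoint simple closed curves $\beta_v$, one for each node $v$. The curve $\beta_v$ always crosses the $\alpha$-curves from left to right, and the sequence of crossings spells $r_v$.

Let $X$ be obtained from $\Sigma\times[-1,1]$ by attaching 2-handles along all curves $\alpha_y\times\{-1\}$ and $\beta_v\times\{1\}$. Write $\partial_-X$ and $\partial_+X$ for the parts of its boundary on the $\alpha$-side and the $\beta$-side, respectively.

A subword $yy'$ of a relator gives an arc in $\Sigma\setminus\bigcup\alpha_y$ from the right side of $\alpha_y$ to the left side of $\alpha_{y'}$. The subwords $zz$, $zx_u$ and $x_uz$ all occur, so $\Sigma\setminus\bigcup\alpha_y$ is connected. Hence $\partial_-X$ is connected, of genus $h=g(\Sigma)-n-1$. Since $\chi(\Sigma)\ge1-\ell$, we have
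$$2h+1\le\ell.\tag{3}$$

Seen from below, $X$ consists of $\partial_-X\times I$, then 1-handles with belt circles $\alpha_y$, then 2-handles with attaching circles $\beta_v$. The quotient $X/\partial_-X$ is therefore homotopy equivalent to the presentation complex of $G_D$. As $\partial_-X$ is connected, the quotient map induces a surjection
$$\pi_1X\twoheadrightarrow\pi_1(X/\partial_-X)=G_D.\tag{4}$$

**Lemma 8.** *The manifold $X$ can be obtained from $\partial_-X\times I$ by attaching $k+1$ one-handles and $k$ two-handles.*

*Proof.* Take the 1-handles to be thin neighborhoods of their cocores. Then $\beta_v$ meets only the 1-handles of the letters in $r_v$. Let $F$ be a feedback set of size $k$. List the other nodes as $v_1,\dots,v_{n-k}$, so that all arcs between them go from lower to higher index.

By (R1), the word $r_{v_i}$ contains $x_{v_i}$ once and contains no $x_{v_j}$ with $j>i$. We may therefore attach the handles in the following order:

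1. the 1-handles of $z$ and of the $x_v$ with $v\in F$;
2. for $i=1,\dots,n-k$ in turn, the 1-handle of $x_{v_i}$ and then the 2-handle along $\beta_{v_i}$;
3. the 2-handles along the $\beta_v$ with $v\in F$.

Each pair in the second step cancels. ∎

**Assembling the blocks.** For $N\ge1$ take copies $X_1,\dots,X_{2N}$ of $X$, indexed modulo $2N$ and alternately oriented. Using identity maps, glue $X_{2i-1}$ to $X_{2i}$ along $\partial_+X$, and $X_{2i}$ to $X_{2i+1}$ along $\partial_-X$. The result $M_N$ is a closed, connected, orientable 3-manifold. It is the $N$-fold cyclic cover, dual to $\partial_-X$, of the double $M_1$ of $X$.

**Claim 9.** *$M_N$ is hyperbolic for every $N\ge1$.*

This is the purpose of the condition in Lemma 7. The proof is given in Appendix A.

**Claim 10.** $\operatorname{rank}\pi_1M_N\ge Nk$.

*Proof.* Map $M_N$ to a wedge of $N$ copies of $X/\partial_-X$, by sending both $X_{2i-1}$ and $X_{2i}$ to the $i$-th copy via the quotient map. This respects the gluings.

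Fix an arc in $X$ from a base point in $\partial_-X$ to $\partial_+X$. Following it forwards in $X_1$, backwards in $X_2$, and so on, gives a path from the base point of $X_1$ to that of $X_{2i-1}$. The image of this path in the wedge is a null-homotopic loop. By (4), the image of $\pi_1M_N$ therefore contains the $i$-th free factor, for every $i$.

So $\pi_1M_N$ surjects onto the free product of $N$ copies of $G_D$. Now apply Grushko's theorem and Proposition 6. ∎

**Claim 11.** $\mathfrak g(M_N)\le N(2k+1)+2h+1$.

*Proof.* Start with $\partial_-X\times I$, built from one 0-handle, $2h$ one-handles and one 2-handle. Add $X_1,\dots,X_{2N}$ in turn. By Lemma 8, each odd copy contributes $k+1$ one-handles. Each even copy carries the upside-down decomposition, and contributes $k$. Finally, close up with a copy of $\partial_-X\times I$ attached along both ends. This takes one 1-handle, $2h$ two-handles and one 3-handle. ∎

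*Completing the proof of Theorem 2.* Appendix B describes an explicit regular cell structure on $X$ whose barycentric subdivision has $O(\ell)$ tetrahedra. Let $N$ be its number of cells, so that $\ell\le N=O(\ell)$. Put $M_D=M_N$, and let $\mathscr T_D$ be the barycentric subdivision of the induced cell structure. It has $O(\ell^2)=O(n^{16})$ tetrahedra and can be written down in polynomial time. Part 2 is Claim 9. Part 3 follows from Claims 10 and 11, because $2h+1\le N$ by (3). ∎

## 5 The Main Result

*Proof of Theorem 1.* Let $(D,k_0)$ be an instance of the problem in Theorem 3 with $a=4C$. If $D$ is acyclic, replace it by a directed cycle of length two; the instance still satisfies $\operatorname{fvs}(D)\le k_0$. Compute $N$ and $\mathscr T_D$ by Theorem 2, and put $m=4Nk_0$.

If $\operatorname{fvs}(D)\le k_0$, then $\mathfrak g(M_D)\le2N(k_0+1)\le m$. If $\operatorname{fvs}(D)>4Ck_0$, then $\operatorname{rank}\pi_1M_D>4CNk_0=Cm$.

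Since the rank is at most the genus, both invariants are at most $m$ in the first case, and both exceed $Cm$ in the second. ∎

## 6 Applications

The *Morse–Novikov number* $\operatorname{MN}(M,\xi)$ of a class $\xi\in H^1(M;\mathbb Z)$ is the least number of critical points of a Morse map $M\to\mathbb S^1$ representing $\xi$. It measures how far $\xi$ is from being fibered.

**Corollary 12.** *Given a triangulated closed hyperbolic 3-manifold $M$ and a cocycle representing $\xi$, it is **NP**-hard to approximate $\operatorname{MN}(M,\xi)$ within any constant factor.*

*Proof.* Let $\xi\in H^1(M_1;\mathbb Z)$ be dual to $\partial_-X$. By Theorem 3 and Claim 9, it suffices to show that
$$2k\le\operatorname{MN}(M_1,\xi)\le4k+2 .$$
The upper bound follows by applying Lemma 8 to both halves of $M_1$.

Conversely, let $f$ be a Morse map representing $\xi$, with $m_i$ critical points of index $i$. It lifts to a map from $M_N$ to the $N$-fold cover of the circle. The lift has $Nm_i$ critical points of index $i$, and it has a regular fiber that does not depend on $N$. Building $M_N$ from this fiber as in Claim 11 uses $Nm_1+c$ one-handles, with $c$ independent of $N$. By Claim 10, $Nk\le Nm_1+c$ for all $N$, so $m_1\ge k$. Reversing the circle gives $m_2\ge k$. ∎

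Direct the Hasse diagram of a regular cell complex from cells to their facets. A *Morse matching* is a matching in this diagram whose reversal creates no directed cycle. Unmatched cells are called *critical*. Let $\operatorname{crit}(\mathscr T)$ be the least number of critical simplices of a Morse matching on $\mathscr T$.

**Corollary 13.** *For simplicial triangulations $\mathscr T$ of closed hyperbolic 3-manifolds, it is **NP**-hard to approximate $\operatorname{crit}(\mathscr T)$ within any constant factor.*

*Proof.* A Morse matching yields a homotopy equivalent CW complex with one cell for each critical simplex [10, Corollary 3.5]. Hence $\operatorname{crit}(\mathscr T_D)\ge\operatorname{rank}\pi_1M_D\ge Nk$. Lemma 15 in Appendix B gives $\operatorname{crit}(\mathscr T_D)\le4N(k+1)$. Now apply Theorem 3. ∎

## 7 Discussion and Open Problems

Theorem 2 loses only a constant factor, so it transfers any inapproximability bound for $\operatorname{fvs}$, up to a polynomial change in the input size. This route has a limit, because $\operatorname{fvs}$ can be approximated within $O(\log n\log\log n)$ [9, 22].

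**Question 1.** Can the Heegaard genus of a 3-manifold with $t$ tetrahedra be approximated in polynomial time within a factor polylogarithmic in $t$?

The manifolds $M_D$ contain many incompressible surfaces, and the amortization in Section 4 depends on them. Our method therefore does not answer the following question of Bachman, Derby-Talbot and Sedgwick [3, Question 5.3].

**Question 2.** Is computing the Heegaard genus **NP**-hard for non-Haken 3-manifolds?

## A Hyperbolicity

The block $X$ has a special spine all of whose faces have many sides. It is a known principle that this forces hyperbolicity (cf. [8]). We give a direct proof of what we need.

**Lemma 14.** *The block $X$ has the following properties.*

1. *$X$ is aspherical, and $\pi_1X$ contains no $\mathbb Z^2$.*
2. *Every component of $\partial X$ is aspherical and $\pi_1$-injective.*
3. *No nontrivial element of $\pi_1X$ preserves each of two distinct boundary components of the universal cover $\widetilde X$.*

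*Proof.* The manifold $X$ is a regular neighborhood of the 2-complex $Z$ obtained from $\Sigma$ by attaching a disk along each $\alpha_y$ and each $\beta_v$. The vertices of $Z$ are the centers of the squares, and its edges are subarcs of the curves.

The link of each vertex is the complete graph $K_4$. The four quadrants of the square give a 4-cycle, and the two disks give its diagonals.

Every 2-cell of $Z$ has at least eight sides. For the attached disks this follows from (R1). Any other 2-cell surrounds a corner point of the square tiling of $\Sigma$. Its number of sides is four times the length of an orbit of $\tau^{-1}\sigma^{-1}\tau\sigma$, and this permutation has no fixed point by Lemma 7.

Make every 2-cell a regular hyperbolic polygon, with a common side length so small that all angles lie in $(2\pi/3,\pi)$. Every cycle in a vertex link is then longer than $2\pi$. By the link condition and the Cartan–Hadamard theorem [6, II.5.2, II.5.6, II.4.1], the universal cover $\widetilde Z$ is CAT$(-1)$. Thus $Z$ is aspherical and $\pi_1Z$ is word-hyperbolic. This proves part 1.

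Let $j\colon\partial X\to Z$ be the natural projection, and pull back the cell structure and the metric. By a *sheet* over a point of $Z$ we mean a small neighborhood of one of its preimages. There are three local pictures.

- Over an interior point of a 2-cell there are two sheets, one on each side.
- Over an interior point of an edge there are three sheets, one for each pair of the three incident half-disks.
- Over a vertex there are four sheets, one for each triangle of $K_4$.

An embedded path in $K_4$ that leaves a triangle and returns to it passes through the fourth vertex, so it is longer than $\pi$. The inclusion of the triangle therefore preserves distances truncated at $\pi$, and $j$ is a local isometric embedding at the vertices. At all other points this is clear. By [6, II.4.14], each component of $\partial X$ is nonpositively curved and $\pi_1$-injective, which proves part 2. By the same result, each component $B$ of $\partial\widetilde X$ maps isometrically onto a convex subcomplex $Z_B\subset\widetilde Z$.

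Let $B\ne B'$ be two such components. Over a common point of $Z_B$ and $Z_{B'}$ they give distinct sheets. In each of the three local pictures, the images of two distinct sheets intersect in a portion of a single 2-cell: a disk, a half-disk, or one corner. So $Z_B\cap Z_{B'}$ is a disjoint union of closed 2-cells, and contains no geodesic line.

On the other hand, $\pi_1X$ acts freely, properly and cocompactly on the CAT$(-1)$ space $\widetilde Z$. Each nontrivial element thus has a unique axis, which lies in every nonempty closed convex set that the element preserves [6, Chapter II.6]. This proves part 3. ∎

*Proof of Claim 9.* By parts 1 and 2 of Lemma 14, the universal cover of $M_N$ is a tree of contractible copies of $\widetilde X$, glued along contractible boundary components. Hence $M_N$ is aspherical. Its fundamental group acts without inversions on the underlying tree. By part 3, no nontrivial element fixes two distinct adjacent edges.

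Suppose that $H\cong\mathbb Z^2$ is a subgroup of $\pi_1M_N$. By part 1, $H$ fixes no vertex. Being finitely generated, it then contains an element that translates along a line in the tree. As $H$ is abelian, all of $H$ acts on this line by translations. The resulting homomorphism $H\to\mathbb Z$ has a nontrivial kernel, which fixes the line pointwise. This is a contradiction, and Theorem 5 applies. ∎

## B Triangulating the Block

Divide each square $Q_p$ into a $3\times3$ grid. The middle columns form disjoint annuli around the curves $\alpha_y$, and the middle rows form disjoint annuli around the curves $\beta_v$. Give $\Sigma\times[-1,1]$ the product structure, with one cube for each small square. Realize each 2-handle as a prism over a polygon, glued along its side to the corresponding annulus in $\Sigma\times\{-1\}$ or $\Sigma\times\{1\}$.

This makes $X$ a regular cell complex in which $\partial_-X$ and $\partial_+X$ are disjoint subcomplexes. There are $9\ell$ cubes, and the prisms have $6\ell$ side squares in total. The barycentric subdivision therefore has $O(\ell)$ tetrahedra. The gluings defining $M_N$ are cellular, so $M_N$ is also a regular cell complex, and its barycentric subdivision is simplicial.

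The cancellations of Lemma 8 can be carried out within this cell structure.

**Lemma 15.** $\operatorname{crit}(\mathscr T_D)\le4N(k+1)$.

*Proof.* We first match the cells of $X$ outside $\partial_-X$.

1. Consider the annulus of $\alpha_y$ in $\Sigma\times\{-1\}$. Let $a_1,\dots,a_q$ be the edges crossing it, in cyclic order, and let $s_i$ be the square between $a_i$ and $a_{i+1}$. Match $a_{i+1}$ with $s_i$ for $i<q$, and match $s_q$ with the prism. The edge $a(y)=a_1$ stays critical.
2. For every cell $c$ of $\Sigma$, in order of increasing dimension, match $c\times\{1\}$ with $c\times[-1,1]$.
3. Match the prism of $\beta_v$ with one of its two polygonal faces. The other face, $b(v)$, stays critical.

When cells are added to $\partial_-X$ in this order, every pair is an elementary expansion. Hence there is no directed cycle.

A directed path from $b(v)$ to $a(y)$ must pass to a boundary edge $e\times\{1\}$ of $b(v)$, then to $e\times[-1,1]$, and then to $e\times\{-1\}$. From there it can reach $a(y)$ precisely when $e$ crosses the annulus of $\alpha_y$, and then in only one way. So the number of such paths equals the number of occurrences of $y$ in $r_v$.

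Take $v_1,\dots,v_{n-k}$ as in Lemma 8. There is exactly one path from $b(v_i)$ to $a(x_{v_i})$, and there is none to $a(x_{v_j})$ for $j>i$. Reversing the unique path between two critical cells gives a Morse matching in which both are matched [10, Theorem 11.1]. No cell on this path leads to any $a(x_{v_j})$ with $j>i$, so the reversal does not affect the paths ending at those edges. We can therefore cancel the pairs for $i=1,\dots,n-k$ in turn, leaving $2k+1$ critical cells. Exchanging the roles of $\alpha$ and $\beta$, and reversing the order of the $v_i$, gives the same count for the cells outside $\partial_+X$.

Now build $M_N$ from the surface $\partial_-X_1$ by adding $X_1,\dots,X_{2N}$ in turn. Use the above matchings on the new cells of $X_1,\dots,X_{2N-1}$, and leave all remaining cells critical. Those remaining cells lie in $X_{2N}$, so there are at most $N$ of them. No directed path leads from an earlier stage to a later one. We thus have a Morse matching with at most $(2N-1)(2k+1)+N\le4N(k+1)$ critical cells.

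It remains to pass to the barycentric subdivision. A Morse matching amounts to building a complex by elementary expansions and attachments of critical cells. After subdivision, a cell of dimension $d\in\{1,2,3\}$ is a cone over its boundary. We use three standard facts:

- a cone collapses onto the cone over any subcomplex of its base;
- a cone over a collapsible complex collapses onto its base;
- triangulated balls of dimension at most two are collapsible.

It follows that the subdivided cell collapses onto the part of its boundary outside any one open facet of the original cell. It also follows that, once one open $d$-simplex is removed, the subdivided cell collapses onto its whole boundary. So each expansion becomes a sequence of expansions, and each critical cell gives exactly one critical simplex of $\mathscr T_D$. ∎
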